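\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{ntn}{Notation}[section]
\newtheorem{dfn}[ntn]{Definition}

\theoremstyle{plain}
\newtheorem{lem}[ntn]{Lemma}
\newtheorem{prp}[ntn]{Proposition}
\newtheorem{thm}[ntn]{Theorem}
\newtheorem{cor}[ntn]{Corollary}

\theoremstyle{remark}
\newtheorem{prb}[ntn]{Problem}
\newtheorem{rmk}[ntn]{Remark}
\newtheorem{exa}[ntn]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\minus}{\smallsetminus}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\res}{res}

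\numberwithin{equation}{section}

\begin{document}

\title{Projective dimension of higher logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A hyperplane arrangement $\A$ of rank $\ell$ is tame if $\pd\Omega^p(\A)\le p$ for all $p$. For locally free arrangements, Musta\c t\u a and Schenck showed that the condition for $p=1$ implies all the others. We show that in general it gives no information about them. For each $\ell\ge5$ we construct an arrangement, with normal crossings in codimension two, such that $\pd\Omega^1(\A)=1$ while $\pd\Omega^p(\A)$ has the largest possible value $\ell-2$ for all $2\le p\le\ell-1$.

We also prove that each of the nontrivial conditions defining tameness can fail while all the others hold, and we determine all possible pairs $(\pd\Omega^1(\A),\pd\Omega^2(\A))$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

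Few hyperplane arrangements are free, but for many purposes it is enough that the modules of logarithmic forms have moderate projective dimension. The appropriate condition is tameness, which asks that $\pd\Omega^p(\A)\le p$ for every $p$. Rose and Terao~\cite{RT91} verified it for generic arrangements. Orlik and Terao~\cite{OT95} used it to study Milnor fibers, and Wiens and Yuzvinsky~\cite{WY97} used it to compute the cohomology of the complement from logarithmic forms. It has since become a standard hypothesis in work on critical sets of master functions~\cite{CDFV11}, $D$-modules~\cite{Wal17}, Solomon--Terao algebras~\cite{AMMN19} and likelihood geometry~\cite{KKMSW24}.

Tameness is a list of conditions, and one would like to check only the first of them. Schulze~\cite{Sch12} calls an arrangement \emph{weakly tame} if $\pd\Omega^1(\A)\le1$. There is a reason to hope that this suffices: $\Omega^p(\A)$ is the reflexive hull of $\bigwedge^p\Omega^1(\A)$, and Lebelt~\cite{Leb75} proved that $\pd\bigwedge^pM\le p\cdot\pd M$ for sufficiently torsion free modules $M$ in characteristic zero. Along these lines, Musta\c t\u a and Schenck~\cite[Thm.~5.3]{MS01} showed that a weakly tame arrangement is tame if it is locally free. Denham and Schulze~\cite{DS12} compared $\Omega^p(\A)$ with $\bigwedge^p\Omega^1(\A)$ when the non-free locus is larger. More recently, Abe~\cite[Cor.~1.11]{Abe25} obtained the equivalence of tameness and weak tameness assuming only local freeness along one hyperplane.

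These results leave open whether every weakly tame arrangement is tame, and even whether $\pd\Omega^p(\A)$ is bounded in terms of $p$ and $\pd\Omega^1(\A)$. We have not seen either question stated as a conjecture, and we know of no earlier answer. In this article we answer both in the negative.

\subsection{Logarithmic forms}\label{ss:forms}

Let $V$ be a vector space of dimension $\ell\ge2$ over a field $\KK$. We write $S=\KK[V]$ for its coordinate ring, $\m$ for the homogeneous maximal ideal, and $\iota$ for contraction with the Euler vector field. An \emph{arrangement} is a finite set $\A$ of linear hyperplanes in $V$. We fix a defining form $\alpha_H$ for each $H\in\A$, and we often describe $\A$ by listing these forms. The restriction of $\A$ to a subspace $W$ is denoted by $\A^W$. We put $\dlog\alpha=\diff\alpha/\alpha$, and we grade rational forms so that $\dlog\alpha$ has degree $0$.

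\begin{dfn}\label{dfn:log}
The module $\Omega^p(\A)$ of \emph{logarithmic $p$-forms} consists of the rational $p$-forms $\omega$ on $V$ that are regular off $\A$ and that can be written, for each $H\in\A$, as
\begin{equation}\label{eq:log}
\omega=\dlog\alpha_H\wedge\sigma+\sigma'
\end{equation}
with $\sigma$ and $\sigma'$ regular at the generic point of $H$. The \emph{residue} $\res_H\omega$ is the pull-back of $\sigma$ to $H$.
\end{dfn}

We shall use the following standard facts, for which see \cite[\S4.4]{OT92} and \cite[\S2]{DS12}.
\begin{enumerate}
\item $\Omega^\bullet(\A)$ is closed under exterior products and under $\iota$. The kernel of $\res_H$ is $\Omega^\bullet(\A\minus\{H\})$, and it contains $\alpha_H\Omega^\bullet(\A)$.
\item The localization of $\Omega^p(\A)$ at a prime depends only on the hyperplanes whose equations lie in that prime.
\item $\Omega^p(\A)$ is reflexive, so $H^0_\m(\Omega^p(\A))=H^1_\m(\Omega^p(\A))=0$. Thus $\pd\Omega^p(\A)\le\ell-2$, with equality if and only if $H^2_\m(\Omega^p(\A))\ne0$.
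\item If $\Omega^1(\A)$ is free, then $\Omega^p(\A)=\bigwedge^p\Omega^1(\A)$ is free for all $p$.
\item If $\A\ne\emptyset$ and $\Omega^p_0(\A)$ denotes the kernel of $\iota$ on $\Omega^p(\A)$, then
\begin{equation}\label{eq:euler}
\Omega^p(\A)\cong\Omega^p_0(\A)\oplus\Omega^{p-1}_0(\A).
\end{equation}
\item For a product of arrangements,
\begin{equation}\label{eq:product}
\Omega^p(\A\times\A')\cong\bigoplus_{i+j=p}\Omega^i(\A)\otimes_\KK\Omega^j(\A').
\end{equation}
Projective dimensions add in each nonzero summand.
\end{enumerate}

\subsection{Tameness and weak tameness}

By reflexivity, the condition $\pd\Omega^p(\A)\le p$ can fail only for $1\le p\le\ell-3$. In particular, tameness and weak tameness agree for $\ell\le4$. Our first theorem shows that in every higher rank they differ as much as reflexivity allows.

\begin{dfn}
An arrangement has \emph{normal crossings in codimension two} if any three of its defining forms are linearly independent.
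\end{dfn}

\begin{thm}\label{thm:main}
Let $\KK$ be infinite and $\ell\ge4$. There is an arrangement $\A$ of $2^{\ell-1}+\ell-5$ hyperplanes in $\KK^\ell$, with normal crossings in codimension two, such that
\[
\pd\Omega^1(\A)=1\qquad\text{and}\qquad\pd\Omega^p(\A)=\ell-2\quad\text{for all }2\le p\le\ell-1.
\]
\end{thm}

One might still hope that some longer part of the list of conditions implies the rest. In fact, none of the conditions can be omitted.

\begin{thm}\label{thm:indep}
Let $\KK$ be any field and $1\le p\le\ell-3$. There is an arrangement $\A$ of $\ell+5$ hyperplanes in $\KK^\ell$ such that
\[
\pd\Omega^p(\A)=p+1\qquad\text{and}\qquad\pd\Omega^q(\A)\le q\quad\text{for all }q\ne p.
\]
\end{thm}

The examples are built from the vertices of a cube. The alternating sum of the corresponding forms $\dlog\alpha$ pulls back to zero on each coordinate hyperplane. The exterior product of two forms with this property is divisible by all the coordinates, and the quotient is a logarithmic form of very negative degree. Deleting two opposite vertices of the cube converts it into a class in $H^2_\m$.

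In Section~\ref{sec:residues}, we collect some facts on residues and give a criterion for depth two. In Section~\ref{sec:cubes}, we study $1$-forms on cubical arrangements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, where we also find all pairs $(\pd\Omega^1(\A),\pd\Omega^2(\A))$. In Section~\ref{sec:series}, we prove Theorem~\ref{thm:indep}, and we show that the acyclicity of $\eta$-complexes, a basic consequence of tameness, does not follow from weak tameness.

\section{Residues and depth}\label{sec:residues}

\subsection{Residues}

The first two lemmas are well known; we include proofs in the form that we need.

\begin{dfn}
A hyperplane $H\in\A$ is \emph{transverse} in $\A$ if every flat of codimension two contained in $H$ lies on exactly two hyperplanes of $\A$.
\end{dfn}

\begin{lem}\label{lem:res}
If $H$ is transverse in $\A$, then there is an exact sequence of graded modules
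\[
0\longrightarrow\Omega^p(\A\minus\{H\})\longrightarrow\Omega^p(\A)\xrightarrow{\ \res_H\ }\Omega^{p-1}(\A^H).
\]
\end{lem}

\begin{proof}
We must show that residues are logarithmic along $\A^H$. This can be checked at the generic point of each prime divisor $Z$ of $H$. At most one hyperplane $H'\ne H$ of $\A$ contains $Z$. At the generic point of $Z$, the algebra $\Omega^\bullet(\A)$ is therefore generated by the regular forms, by $\dlog\alpha_H$, and by $\dlog\alpha_{H'}$ if $H'$ exists. The claim follows.
\end{proof}

The same argument shows, for any $H\in\A$, that the residue of a logarithmic $1$-form along $H$ has poles only along flats of codimension two that lie on at least three hyperplanes.

\begin{lem}\label{lem:triple}
Let $Z$ be a flat of codimension two that lies on exactly three hyperplanes of $\A$, defined by $u$, $v$ and $t=u-v$. At the generic point of $Z$, every $\eta\in\Omega^1(\A)$ can be written as
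\[
\eta=h\cdot\frac{\dlog u-\dlog v}{t}+g\dlog t+\eta',
\]
where $h$, $g$ and $\eta'$ are regular. Its residues along $\ker u$ and $\ker v$ are $h/t$ and $-h/t$.
\end{lem}

\begin{proof}
The forms $\dlog t$ and $(\dlog u-\dlog v)/t$ are logarithmic along the three hyperplanes, and their exterior product is $-\diff u\wedge\diff v/(uvt)$. By Saito's criterion, they form a basis for that arrangement together with the differentials of $\ell-2$ further coordinates.
\end{proof}

For arrangements with normal crossings in codimension two, the next lemma is contained in Dolgachev~\cite{Dol07}.

\begin{lem}\label{lem:weak}
Let $\A=\{H_1,\dots,H_n\}$. Suppose that, for each $j$, at most one pair of hyperplanes among $H_1,\dots,H_{j-1}$ has its intersection inside $H_j$. Then $\pd\Omega^1(\A)\le1$. In particular, this holds if $\A$ has normal crossings in codimension two.
\end{lem}

\begin{proof}
By induction on $n$, it suffices to show that the image of $\res_{H_n}$ on $\Omega^1(\A)$ is isomorphic to $\KK[H_n]$, since this module has projective dimension $1$ over $S$. If $H_n$ is transverse, the image lies in $\KK[H_n]$ and contains $\res_{H_n}(\dlog\alpha_{H_n})=1$. Otherwise $H_n$ contains a single flat of codimension two that lies on more than two hyperplanes, and this flat lies on exactly three. In the notation of Lemma~\ref{lem:triple}, with $H_n=\ker u$, the image lies in $t^{-1}\KK[H_n]$. It contains $t^{-1}$, the residue of $(\dlog u-\dlog v)/t$.
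\end{proof}

We say that a rational form \emph{vanishes along} a hyperplane $L$ if it is regular at the generic point of $L$ and its pull-back to $L$ is zero.

\begin{lem}\label{lem:divide}
Let $L_i=\ker t_i$, for $1\le i\le r$, be distinct hyperplanes not in $\A$, and let $t=t_1\cdots t_r$. If $\omega,\omega'\in\Omega^\bullet(\A)$ vanish along every $L_i$, then
\[
\frac{\omega}{t}\in\Omega^\bullet(\A\cup\{L_1,\dots,L_r\})\qquad\text{and}\qquad\frac{\omega\wedge\omega'}{t}\in\Omega^\bullet(\A).
\]
\end{lem}

\begin{proof}
At the generic point of $L_i$, both $\omega$ and $\omega'$ have the shape $\diff t_i\wedge\sigma+t_i\sigma'$ with $\sigma,\sigma'$ regular. So $\omega/t_i$ has the shape \eqref{eq:log}, and $\omega\wedge\omega'$ is divisible by $t_i$. At the generic point of any other divisor, $t$ is a unit.
\end{proof}

\subsection{Deleting two hyperplanes}

\begin{ntn}\label{ntn:sigma}
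Let $\B$ be an arrangement with two distinguished hyperplanes $H_\zero\ne H_\one$. We put $\B^\circ=\B\minus\{H_\zero,H_\one\}$ and
\[
\Sigma^p(\B)=\Omega^p(\B\minus\{H_\zero\})+\Omega^p(\B\minus\{H_\one\})\subseteq\Omega^p(\B).
\]
Note that $\Sigma^\bullet(\B)$ is stable under $\iota$ and under exterior multiplication by $\Omega^\bullet(\B^\circ)$.
\end{ntn}

We look for forms that need their poles along both distinguished hyperplanes. This is in the spirit of Ziegler's critical arrangements~\cite{Zie89}.

\begin{prp}\label{prp:criterion}
Suppose that $\omega\in\Omega^p(\B)$ does not lie in $\Sigma^p(\B)$, but that $J\omega\subseteq\Sigma^p(\B)$ for some $\m$-primary ideal $J$. Then $\pd\Omega^p(\B^\circ)=\ell-2$.
\end{prp}

\begin{proof}
The form $\omega$ defines a nonzero element of $H^0_\m(\Omega^p(\B)/\Sigma^p(\B))$. This module embeds in $H^1_\m(\Sigma^p(\B))$, because $H^0_\m(\Omega^p(\B))=0$. By Definition~\ref{dfn:log}, there is an exact sequence
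\[
0\longrightarrow\Omega^p(\B^\circ)\longrightarrow\Omega^p(\B\minus\{H_\zero\})\oplus\Omega^p(\B\minus\{H_\one\})\longrightarrow\Sigma^p(\B)\longrightarrow0.
\]
The middle term is reflexive, so $H^1_\m(\Sigma^p(\B))$ embeds in $H^2_\m(\Omega^p(\B^\circ))$.
\end{proof}

\section{Cubical arrangements}\label{sec:cubes}

\subsection{The alternating form of a cube}

\begin{ntn}\label{ntn:cube}
Let $k\ge2$ and $I=\{0,1\}^k$. For $a\in I$, let $\abs a$ be the number of entries equal to $1$, and let $a^i$ be the vertex obtained from $a$ by changing the $i$-th entry. Given linear forms $y,x_1,\dots,x_k$, we put
\[
x=x_1\cdots x_k,\qquad\alpha_a=y+\sum_{i=1}^ka_ix_i,\qquad H_a=\ker\alpha_a.
\]
From now on, the distinguished hyperplanes of Notation~\ref{ntn:sigma} are those that belong to the opposite vertices $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$. For $1\le i\le k$ and $\varepsilon\in\{0,1\}$, let
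\[
\varphi=\sum_{a\in I}(-1)^{\abs a}\dlog\alpha_a,\qquad\varphi_{i,\varepsilon}=\sum_{a\in I,\ a_i=\varepsilon}(-1)^{\abs a}\dlog\alpha_a.
\]
\end{ntn}

Suppose that $y,x_1,\dots,x_k$ are linearly independent. Since $\alpha_a=\alpha_{a^j}$ on $\ker x_j$, the form $\varphi$ vanishes along $\ker x_j$ for all $j$, and $\varphi_{i,\varepsilon}$ vanishes along $\ker x_j$ for all $j\ne i$. In the decomposition
\begin{equation}\label{eq:split}
\varphi=\varphi_{i,0}+\varphi_{i,1},
\end{equation}
the first summand has no pole along $H_\one$, and the second has none along $H_\zero$.

Moreover, any three of the $\alpha_a$ are linearly independent, in every characteristic. Indeed, if $a'-a$ and $a''-a$ are nonzero and proportional, then they have the same support, and hence $a'=a''$.

We shall also meet cubes after restriction to a subspace, on which $y,x_1,\dots,x_k$ may become dependent. The following definition covers that case.

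\begin{dfn}\label{dfn:cubical}
An arrangement $\D$ is \emph{cubical} with respect to linear forms $y,x_1,\dots,x_k$ if the following conditions hold.
\begin{enumerate}
\item The $H_a$, for $a\in I$, are distinct hyperplanes of $\D$.
\item Each flat $H_a\cap H_{a^i}$ lies on exactly three hyperplanes of $\D$, namely $H_a$, $H_{a^i}$ and $\ker x_i$.
\item Every other flat of codimension two in $H_a$ lies on exactly two hyperplanes of $\D$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{lem:cubical}
If $\D$ is cubical, then $\varphi/x\notin\Sigma^1(\D)$.
\end{lem}

\begin{proof}
Let $\eta\in\Omega^1(\D)$ be homogeneous of degree $-k$. The residue of $\eta$ along $H_a$ can have poles only along the flats $H_a\cap\ker x_i$, and these poles are simple by Lemma~\ref{lem:triple}. Hence $x\cdot\res_{H_a}\eta$ is a polynomial on $H_a$. It has degree $0$, so it is a constant $\lambda_a$.

By the same lemma, at the generic point of $H_a\cap H_{a^i}$ the residues along $H_a$ and $H_{a^i}$ are $h/x_i$ and $-h/x_i$ for a single regular function $h$. On this flat we get
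\[
\lambda_a=h\cdot\frac{x}{x_i}=-\lambda_{a^i}.
\]
So $\lambda_a=(-1)^{\abs a}\lambda_\zero$ for all $a$. In particular, if $\eta$ has no pole along $H_\one$, then it has none along $H_\zero$. Thus no element of degree $-k$ in $\Sigma^1(\D)$ has a pole along $H_\zero$. But $\varphi/x$ has degree $-k$, and its residue along $H_\zero$ is $1/x$.
\end{proof}

\subsection{One-forms of depth two}

Let $\calC_k$ be the arrangement in $\KK^{k+1}$, with coordinates $y,x_1,\dots,x_k$, defined by all the $\alpha_a$ and all the $x_i$. Its only dependent triples are the triples $\{\alpha_a,\alpha_{a^i},x_i\}$, so it is cubical.

\begin{prp}\label{prp:one}
For $k\ge2$, we have $\pd\Omega^1(\calC_k^\circ)=k-1$.
\end{prp}

\begin{proof}
The form $\omega=\varphi/x$ lies in $\Omega^1(\calC_k)$ by Lemma~\ref{lem:divide}, and not in $\Sigma^1(\calC_k)$ by Lemma~\ref{lem:cubical}. By \eqref{eq:split} and Lemma~\ref{lem:divide},
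\[
x_i\omega=\frac{\varphi_{i,0}}{x/x_i}+\frac{\varphi_{i,1}}{x/x_i}\in\Sigma^1(\calC_k)
\]
for each $i$. The form $y\omega=\alpha_\zero\omega$ has no pole along $H_\zero$. So Proposition~\ref{prp:criterion} applies with $J=\m$.
\end{proof}

\begin{exa}
The arrangement $\calC_2^\circ$ consists of four generic planes in $\KK^3$. The arrangement $\calC_3^\circ$ is a known non-tame arrangement of nine hyperplanes in $\KK^4$; see \cite[Ex.~5.3]{CDFV11} and \cite{Wal17}, where it is called the bracelet.
\end{exa}

\section{Weakly tame arrangements}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. The idea is to replace the coordinate hyperplanes of $\calC_k$ by a second cube with parallel edges. This removes all dependent triples, and it turns the $1$-form $\varphi/x$ into a $2$-form.

\subsection{Two parallel cubes}

\begin{ntn}
Let $\KK$ be infinite, let $k=\ell-2\ge2$, and let $x_1,\dots,x_k,y,z$ be coordinates on $V$. Choose nonzero $c_1,\dots,c_k\in\KK$ with $c_i\ne\pm c_j$ for $i\ne j$; over $\QQ$ one can take $c_i=i$. In addition to Notation~\ref{ntn:cube}, put
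\[
\beta_b=z+\sum_{i=1}^kb_ic_ix_i\quad(b\in I),\qquad\psi=\sum_{b\in I}(-1)^{\abs b}\dlog\beta_b.
\]
Then choose linear forms $\gamma_0,\dots,\gamma_{k-2}$ one after another, each outside all proper subspaces of $V^*$ that are spanned by some of the $\alpha_a$, the $\beta_b$ and the earlier $\gamma_j$. Let $\B$ be the arrangement defined by all the $\alpha_a$, $\beta_b$ and $\gamma_j$.
\end{ntn}

The arrangement of Theorem~\ref{thm:main} is $\A=\B^\circ$. It has $2^{k+1}+k-3=2^{\ell-1}+\ell-5$ hyperplanes.

\begin{lem}\label{lem:matroid}
The defining forms of $\B$ have the following properties.
\begin{enumerate}
\item\label{it:generic} A set of at most $\ell$ of them is independent if it becomes independent after all $\gamma_j$ are removed from it.
\item\label{it:three} Any three of them are independent.
\item\label{it:four} The dependent sets of four of them that contain $\alpha_a$ and $\beta_b$ are exactly the sets $\{\alpha_a,\alpha_{a^i},\beta_b,\beta_{b^i}\}$ for $1\le i\le k$.
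\end{enumerate}
\end{lem}

\begin{proof}
Part \eqref{it:generic} follows by putting the $\gamma_j$ back in increasing order. For the other two parts we may then disregard the $\gamma_j$.

Consider a linear relation among forms of the two cubes. The coefficients of $y$ and $z$ show that the coefficients of the relation sum to zero on each cube. So the relation cannot involve exactly one form from a cube. Since three forms of the same cube are independent, \eqref{it:three} follows.

By \eqref{it:three}, a relation among four forms involves all of them. If it involves $\alpha_a$ and $\beta_b$, it must therefore say that a difference $\alpha_{a'}-\alpha_a$ is proportional to a difference $\beta_{b'}-\beta_b$. These differences are $\sum_{i\in T}\pm x_i$ and $\sum_{i\in T}\pm c_ix_i$ for one nonempty set $T$, and $c_i=\pm c_j$ for all $i,j\in T$. Hence $T$ has a single element. The converse is clear.
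\end{proof}

In particular, $\B$ has normal crossings in codimension two, and it contains none of the hyperplanes $\ker x_i$. Both $\varphi$ and $\psi$ vanish along these. By Lemma~\ref{lem:divide},
\[
\omega=\frac{\psi\wedge\varphi}{x_1\cdots x_k}\in\Omega^2(\B).
\]

\begin{lem}\label{lem:torsion}
There is an $\m$-primary ideal $J$ with $J\omega\subseteq\Sigma^2(\B)$.
\end{lem}

\begin{proof}
Let $P=\prod_{b\in I}\beta_b$ and $J=\langle x_1,\dots,x_k,y,P\rangle$. This ideal is $\m$-primary, since $P$ is a power of $z$ modulo the $x_i$.

The form $y\omega$ has no pole along $H_\zero$. By \eqref{eq:split} and Lemma~\ref{lem:divide},
\[
x_i\omega=\frac{\psi\wedge\varphi_{i,0}}{x/x_i}+\frac{\psi\wedge\varphi_{i,1}}{x/x_i}\in\Sigma^2(\B).
\]

It remains to treat $P\omega$. The polynomial form $P\psi$ vanishes along $\ker x_j$ for each $j$. So $x_j$ divides its coefficient of $\diff z$, as well as its coefficient of $\diff x_i$ for $i\ne j$. Hence there are polynomials $g_i$ and $h$ with
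\[
\frac{P\psi}{x}=h\,\diff z+\sum_{i=1}^kg_i\frac{\diff x_i}{x_i},
\qquad\text{and so}\qquad
P\omega=h\,\diff z\wedge\varphi+\sum_{i=1}^kg_i\frac{\diff x_i\wedge\varphi}{x_i}.
\]
The first term lies in $\Sigma^2(\B)$ by \eqref{eq:split}. For the $i$-th term of the sum, choose $j\ne i$ and write $\varphi=\varphi_{j,0}+\varphi_{j,1}$. The forms $\diff x_i$ and $\varphi_{j,\varepsilon}$ vanish along $\ker x_i$, so Lemma~\ref{lem:divide} shows that this term lies in $\Sigma^2(\B)$ too.
\end{proof}

\subsection{Iterated residues}

For $0\le s\le k-2$, let
\[
W_s=\{z=\gamma_1=\dots=\gamma_s=0\}.
\]
Note that $z=\beta_\zero$, and that $s+4\le\ell$.

\begin{lem}\label{lem:iterated}
The arrangement $\B^{W_s}$ is cubical with respect to the restrictions of $y,x_1,\dots,x_k$. Taking residues successively along $\gamma_s,\dots,\gamma_1,z$ defines a map
\[
R_s\colon\Omega^{s+2}(\B)\longrightarrow\Omega^1(\B^{W_s})
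\]
that sends $\Sigma^{s+2}(\B)$ into $\Sigma^1(\B^{W_s})$.
\end{lem}

\begin{proof}
By parts \eqref{it:generic} and \eqref{it:three} of Lemma~\ref{lem:matroid}, the restriction of $\B$ to the common zero set of any subset of $\{\gamma_1,\dots,\gamma_s\}$ has normal crossings in codimension two. So each residue is taken along a transverse hyperplane, and the remaining hyperplanes have distinct traces at every step. Applying Lemma~\ref{lem:res} to $\B$, to $\B\minus\{H_\zero\}$ and to $\B\minus\{H_\one\}$ gives the claims about $R_s$.

Let $\delta\ne\delta'$ be defining forms of $\B$ other than $\alpha_a,z,\gamma_1,\dots,\gamma_s$. The forms $\alpha_a,\delta,\delta'$ are dependent on $W_s$ if and only if the $s+4$ forms $\alpha_a,\delta,\delta',z,\gamma_1,\dots,\gamma_s$ are dependent on $V$. By Lemma~\ref{lem:matroid}, this happens if and only if $\{\delta,\delta'\}=\{\alpha_{a^i},z+c_ix_i\}$ for some $i$. The form $z+c_ix_i$ restricts to $c_ix_i$ on $W_s$. This verifies Definition~\ref{dfn:cubical}.
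\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $0\le s\le k-2$, put
\[
\omega_s=\dlog\gamma_s\wedge\dots\wedge\dlog\gamma_1\wedge\omega\in\Omega^{s+2}(\B).
\]
The $\gamma_j$ define hyperplanes of $\A=\B^\circ$, so $J\omega_s\subseteq\Sigma^{s+2}(\B)$ by Lemma~\ref{lem:torsion}. At the generic point of $W_s$, the forms $\varphi/x$ and $\psi-\dlog z$ are regular. Hence $R_s(\omega_s)$ is the restriction of $\varphi/x$ to $W_s$. By Lemmas~\ref{lem:cubical} and~\ref{lem:iterated}, it follows that $\omega_s\notin\Sigma^{s+2}(\B)$. Proposition~\ref{prp:criterion} now gives $\pd\Omega^p(\A)=\ell-2$ for $2\le p\le\ell-2$.

For $p=\ell-1$, let $s=k-2$ and $\omega'=\dlog\gamma_0\wedge\omega_s$. Again $J\omega'\subseteq\Sigma^{\ell-1}(\B)$. We have $\iota\varphi=\iota\psi=0$, and hence $\iota\omega=0$. So $\iota\omega'-\omega_s$ is a sum of logarithmic forms, each of which has no pole along one of $\ker\gamma_1,\dots,\ker\gamma_s$. Therefore $R_s(\iota\omega')=R_s(\omega_s)$, and $\iota\omega'\notin\Sigma^{\ell-2}(\B)$ as before. Since $\Sigma^\bullet(\B)$ is stable under $\iota$, we conclude that $\omega'\notin\Sigma^{\ell-1}(\B)$. Thus $\pd\Omega^{\ell-1}(\A)=\ell-2$.

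Finally, $\pd\Omega^1(\A)\le1$ by Lemma~\ref{lem:weak}. The module $\Omega^1(\A)$ is not free, because $\Omega^2(\A)$ is not.
\end{proof}

\begin{rmk}
The case $s=0$ of the proof makes no use of the $\gamma_j$. The $2^{\ell-1}-2$ hyperplanes of $\A$ that come from the two cubes already form an arrangement with $\pd\Omega^1=1$ and $\pd\Omega^2=\ell-2$.
\end{rmk}

We can now describe exactly how the first two projective dimensions are related.

\begin{cor}\label{cor:pairs}
Over an infinite field, the pairs $(\pd\Omega^1(\A),\pd\Omega^2(\A))$ that occur for arrangements are exactly $(0,0)$ and the pairs $(d,e)$ with $1\le d\le e$.
\end{cor}

\begin{proof}
If $\Omega^1(\A)$ is free, then so is $\Omega^2(\A)$. Otherwise, \eqref{eq:euler} shows that $\pd\Omega^1(\A)=\pd\Omega^1_0(\A)\le\pd\Omega^2(\A)$. So no other pairs occur.

Let $d\ge1$. By Proposition~\ref{prp:one}, the inequality just proved, and reflexivity, the arrangement $\calC_{d+1}^\circ$ in $\KK^{d+2}$ realizes $(d,d)$. For $e>d$, take its product with the arrangement of Theorem~\ref{thm:main} in $\KK^{e+2}$. By \eqref{eq:product}, this product has $\pd\Omega^1=d$ and $\pd\Omega^2=\max\{d,d+1,e\}=e$.
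\end{proof}

\section{Series extensions}\label{sec:series}

The purpose of this section is to prove Theorem~\ref{thm:indep}; here $\KK$ is any field. We start from $\calC_3^\circ$ and replace the form $x_3$ by $p$ new coordinates whose sum is $x_3$. In matroid terms this is a series extension. For graphic arrangements the same operation subdivides an edge, and the conjecture on contractions to the octahedron in \cite{KKMSW24} predicts that subdivisions of that graph remain non-tame.

\subsection{Independence of the tameness conditions}

\begin{ntn}
For $p\ge1$, let $y,x_1,x_2,u_1,\dots,u_p$ be coordinates on $\KK^{p+3}$, and put $x_3=u_1+\dots+u_p$. We use Notation~\ref{ntn:cube} with $k=3$. Let $\B_p$ be the arrangement defined by the eight forms $\alpha_a$ and by $x_1,x_2,u_1,\dots,u_p$, and let $\A_p=\B_p^\circ$. Thus $\A_p$ has $p+8$ hyperplanes, and $\B_1=\calC_3$. Let $\A'=\calC_3^\circ\minus\{\ker x_3\}$, an arrangement in $\KK^4$.
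\end{ntn}

Suppose that $p\ge2$. Then $\ker x_3\notin\B_p$. A linear relation among defining forms of $\B_p$ that involves $u_p$ must involve all the $u_j$, and its remaining terms express $x_3$, which takes at least two further forms. So $\ker u_p$ is transverse in $\B_p$, and hence in $\A_p$. The restrictions of $\B_p$ and $\A_p$ to this hyperplane are $\B_{p-1}$ and $\A_{p-1}$.

\begin{lem}\label{lem:upper}
For $0\le q<p$, we have $\pd\Omega^q(\A_p)\le q$.
\end{lem}

\begin{proof}
The ordering
\[
x_1,\ x_2,\ \alpha_{110},\ \alpha_{100},\ \alpha_{010},\ \alpha_{001},\ \alpha_{011},\ \alpha_{101}
\]
of $\A'$ satisfies the hypothesis of Lemma~\ref{lem:weak}. So $\A'$ is weakly tame, and therefore tame, as it lives in $\KK^4$.

Call a form \emph{elementary} if it is an exterior product of some of the $\dlog u_j$ with the pull-back of a form in $\Omega^\bullet(\A')$. We prove the lemma by induction on $p$, together with the claim that $\Omega^q(\A_p)$ is generated by elementary forms for $q<p$. Both are clear for $q=0$. So let $1\le q<p$, and consider the sequence
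\[
0\longrightarrow\Omega^q(\A_p\minus\{\ker u_p\})\longrightarrow\Omega^q(\A_p)\longrightarrow\Omega^{q-1}(\A_{p-1})
\]
of Lemma~\ref{lem:res}.

In the coordinates $y,x_1,x_2,x_3,u_1,\dots,u_{p-1}$, the arrangement on the left is the product of $\A'$ with a Boolean arrangement. By \eqref{eq:product}, the left module is generated by elementary forms and has projective dimension at most $q$. By induction, the right module is generated by elementary forms $\sigma$, and it has projective dimension at most $(q-1)+1$ over $S$. Each such $\sigma$ is the residue of the elementary form $\dlog u_p\wedge\sigma$. So the last map is surjective, and both claims follow.
\end{proof}

\begin{lem}\label{lem:lower}
We have $\pd\Omega^p(\A_p)=p+1$.
\end{lem}

\begin{proof}
For $p=1$ this is Proposition~\ref{prp:one}, so let $p\ge2$. Put
\[
\sigma=\dlog u_p\wedge\dots\wedge\dlog u_2,\qquad
\tau=\iota(\sigma\wedge\dlog u_1),\qquad
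\xi=\frac{\varphi}{x_1x_2}.
\]
By \eqref{eq:split} with $i=3$ and Lemma~\ref{lem:divide}, we have $\xi\in\Sigma^1(\B_p)$. Since $\sigma\wedge\diff u_1=\sigma\wedge\diff x_3$, we have
\begin{equation}\label{eq:tau}
u_1\tau=\iota(\sigma\wedge\diff x_3)=\iota\sigma\wedge\diff x_3\pm x_3\sigma.
\end{equation}
So $\tau$ vanishes along $\ker x_3$, as does $\xi$. By Lemma~\ref{lem:divide},
\[
\omega=\frac{\tau\wedge\xi}{x_3}=\frac{\tau\wedge\varphi}{x_1x_2x_3}\in\Omega^p(\B_p).
\]
We verify the two hypotheses of Proposition~\ref{prp:criterion} for $\omega$, with $J=\m$.

Taking residues successively along the transverse hyperplanes $u_p,\dots,u_2$ maps $\Sigma^p(\B_p)$ into $\Sigma^1(\calC_3)$. The form $\tau$ is the sum of $\pm\sigma$ and of terms in each of which one of $\dlog u_2,\dots,\dlog u_p$ is missing. So the image of $\omega$ is $\pm\varphi/x$. By Lemma~\ref{lem:cubical}, $\omega\notin\Sigma^p(\B_p)$.

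The form $y\omega$ has no pole along $H_\zero$, and $x_i\omega\in\Sigma^p(\B_p)$ for $i=1,2$ by \eqref{eq:split} and Lemma~\ref{lem:divide}. It remains to show that $u_j\omega\in\Sigma^p(\B_p)$. Permuting the $u_j$ changes $\omega$ only by a sign, so we may take $j=1$. By \eqref{eq:tau},
\[
u_1\omega=\iota\sigma\wedge\rho\pm\sigma\wedge\xi,\qquad\text{where}\quad\rho=\frac{\diff x_3\wedge\xi}{x_3}.
\]
The forms $\sigma$ and $\iota\sigma$ belong to $\Omega^\bullet(\A_p)$, so it suffices to prove that $\rho\in\Sigma^2(\B_p)$. By Lemma~\ref{lem:divide}, $\rho\in\Omega^2(\B_p)$. With $\alpha=\alpha_{001}=y+x_3$, write
\[
\rho=\dlog\alpha\wedge\xi+\dlog(x_3/\alpha)\wedge\xi.
\]
The first term lies in $\Sigma^2(\B_p)$, because $\ker\alpha\in\A_p$. Hence the second term lies in $\Omega^2(\B_p)$. Its residue along $H_\zero=\ker y$ is zero, since $x_3/\alpha=1$ there. So it lies in $\Omega^2(\B_p\minus\{H_\zero\})$, as required.
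\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Let $\A$ be the product of $\A_p$ with the Boolean arrangement in $\KK^{\ell-p-3}$. It has $\ell+5$ hyperplanes. By \eqref{eq:product}, the module $\Omega^q(\A)$ is a direct sum of modules extended from $\Omega^j(\A_p)$ with $j\le q$, and $j=p$ occurs when $q=p$. Now $\pd\Omega^j(\A_p)\le j$ for $j<p$ by Lemma~\ref{lem:upper}, and $\pd\Omega^j(\A_p)\le p+1$ for all $j$ by reflexivity, with equality for $j=p$ by Lemma~\ref{lem:lower}. The theorem follows.
\end{proof}

\begin{exa}
Over any field, the arrangement $\A_2$ of ten hyperplanes in $\KK^5$ defined by
\[
x_1x_2u_1u_2(y+x_1)(y+x_2)(y+x_1+x_2)(y+u_1+u_2)(y+x_1+u_1+u_2)(y+x_2+u_1+u_2)
\]
is weakly tame and has $\pd\Omega^2(\A_2)=3$. Its rank is the smallest possible for a weakly tame arrangement that is not tame.
\end{exa}

\begin{cor}
For all $p,r\ge1$ there is an arrangement $\A$ with $\pd\Omega^q(\A)\le q$ for all $q<p$ and $\pd\Omega^{rp}(\A)\ge rp+r$.
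\end{cor}

\begin{proof}
Apply \eqref{eq:product} to the product of $r$ copies of $\A_p$.
\end{proof}

\subsection{The \texorpdfstring{$\eta$}{eta}-complex}

Let $\eta$ be a homogeneous polynomial $1$-form with coefficients in $\m$, and suppose that the complex $(\Omega^\bullet(\A),\eta\wedge)$ has cohomology of finite length. Over an algebraically closed field this holds for generic $\eta$; see \cite[\S4.4]{OT92}. If $\A$ is tame, the cohomology is concentrated in degree $\ell$~\cite{OT95}, and several applications of tameness rest on this fact. Our examples show that its hypothesis cannot be relaxed to weak tameness, or to any fixed number of the tameness conditions.

\begin{prp}
Let $1\le p\le\ell-3$. Suppose that $\pd\Omega^q(\A)\le q$ for $q<p$ and that $\pd\Omega^p(\A)=\ell-2$. Then $H^{p+2}(\Omega^\bullet(\A),\eta\wedge)\ne0$ for every $\eta$ as above. This applies to each $\A_p$, and with $p=2$ to the arrangements of Theorem~\ref{thm:main} for $\ell\ge5$.
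\end{prp}

\begin{proof}
Since the cohomology has finite length, there is a spectral sequence
\[
E_1^{i,j}=H^j_\m(\Omega^i(\A))\Longrightarrow H^{i+j}(\Omega^\bullet(\A),\eta\wedge).
\]
The module $E_1^{p,2}$ is nonzero and Artinian, so it contains an element $c\ne0$ that is killed by $\m$. As $\eta$ has coefficients in $\m$, we have $d_1c=0$. The later differentials of $c$ land in the rows $j\le1$, which vanish by reflexivity. A differential that ends at $(p,2)$ starts at a position $(i,j)$ with $i<p$ and $i+j=p+1<\ell$. There $E_1^{i,j}=0$, because $\Omega^i(\A)$ has depth at least $\ell-i$. So $c$ survives.
\end{proof}

Proposition~\ref{prp:one} and Theorem~\ref{thm:main} answer the following question for $p=1$ and $p=2$. We do not know the answer for larger $p$.

\begin{prb}
Fix $p\ge3$. Is $\pd\Omega^p(\A)$ unbounded on the class of arrangements with $\pd\Omega^q(\A)\le q$ for all $q<p$?
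\end{prb}

\end{document}
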